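\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title{On Closed Forms for the Bergman Kernels of Complex Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all dimensions and for all real exponents $p_j>0$, when the Bergman kernel of the ellipsoid
\[
\|z_1\|^{2p_1}+\dots+\|z_n\|^{2p_n}<1,\qquad z_j\in\CC^{d_j},
\]
is an elementary function. This happens exactly when at most one of the numbers $1/p_j$ is not an integer, or when those that are not integers are half-integers and there are at most three of them. Previously the answer was known for integer exponents in $\CC^2$. In the remaining cases, either all exponents are rational, and we find the exact number of nested integrations needed to express the kernel, or the kernel is differentially transcendental. The classification of elementary kernels extends to Hua domains.
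\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in a complex vector space, and let $(e_\alpha)$ be an orthonormal basis of the square-integrable holomorphic functions on $\Omega$. The \emph{Bergman kernel} of $\Omega$ is
\[
K(z,w)\coloneqq\sum_\alpha e_\alpha(z)\overline{e_\alpha(w)},
\]
which we view as a holomorphic function of $(z,\bar w)$. Given positive integers $d_1,\dots,d_n$ and positive real numbers $p_1,\dots,p_n$, the associated \emph{complex ellipsoid} is
\[
E_{p,d}\coloneqq\bigl\{z\in\CC^{d_1}\times\dots\times\CC^{d_n}:\ \|z_1\|^{2p_1}+\dots+\|z_n\|^{2p_n}<1\bigr\}.
\]
For $n=1$ this is a ball, whose kernel is rational. We assume $n\ge2$ throughout.

A function is \emph{elementary} if it lies in a field obtained from the rational functions by finitely many successive adjunctions of algebraic elements, exponentials and logarithms. It is \emph{Liouvillian} if primitives may be adjoined as well. To count nested integrations, we give algebraic functions \emph{length} $0$. A function has \emph{length at most} $r$ if it is a linear combination, with algebraic coefficients, of functions whose first partial derivatives have length at most $r-1$.

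\medskip
The kernel of $E_{p,d}$ is a power series with explicit coefficients. We study whether this series can be summed:
\begin{itemize}
\item[(i)] Which ellipsoids have an elementary Bergman kernel?
\item[(ii)] What kind of function is the kernel of the other ellipsoids?
\end{itemize}

The first closed form is due to Bergman~\cite{Ber36}, for the domain $|z_1|^{2p}+|z_2|^2<1$. Zinov'ev~\cite{Zin74} treated the case where all the $1/p_j$ are integers, and D'Angelo~\cite{DA78,DA94} the exponents $(p,1)$ in any dimension. The folding and inflation principles of Boas, Fu and Straube~\cite{BFS99} yield a closed form whenever all but one of the $1/p_j$ are integers. For integer exponents, Francsics and Hanges~\cite{FH96} wrote the kernel as a finite sum of multivariate hypergeometric series. Park summed such series for the exponents $(2/q_1,2/q_2)$ in $\CC^2$, with $q_1,q_2$ integers~\cite{Par08}, and for $(2,2,2)$ in $\CC^3$~\cite{Par13}. Formulas for related domains appear in~\cite{Beb15,Huo15,YWZZG01}.

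Much less is known in the negative direction. Park~\cite{Par08} showed that, for integer exponents in $\CC^2$, closed forms exist only for $(p,1)$, $(1,p)$ and $(2,2)$. Ebenfelt, Xiao and Xu~\cite{EXX20,EXX21} studied the narrower class of algebraic kernels, for smoothly bounded pseudoconvex domains. To our knowledge, question~(i) has remained open in every dimension at least $3$, and for real exponents even in dimension $2$.

\smallskip
The answers to both questions are governed by the number
\[
m\coloneqq\#\{j:\ 1/p_j\notin\ZZ\}.
\]

\begin{thm}\label{thm:1}
The Bergman kernel of $E_{p,d}$ is elementary if and only if either $m\le1$, or $m\le3$ and $2/p_j\in\ZZ$ for all $j$.
\end{thm}

For integer exponents, the complete list up to order is therefore
\[
(p,1,\dots,1),\qquad(2,2,1,\dots,1),\qquad(2,2,2,1,\dots,1).
\]
In particular, Park's formulas for $\sum_j|z_j|^4<1$ in $\CC^2$ and $\CC^3$ have no elementary analogue in $\CC^4$ or beyond. The next result answers question~(ii).

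\begin{thm}\label{thm:2}
Let $K$ be the Bergman kernel of $E_{p,d}$, and assume that $m\ge2$.
\begin{itemize}
\item[(a)] If all the $p_j$ are rational, then $K$ is Liouvillian. Its length is exactly $\lfloor m/2\rfloor$ if $2/p_j\in\ZZ$ for all $j$, and exactly $m-1$ otherwise.
\item[(b)] If $p_1$ is irrational, then $K$ satisfies no non-trivial algebraic differential equation over $\CC(z,\bar w)$ with respect to any one coordinate of $z_1$. In particular, $K$ is not Liouvillian.
\end{itemize}
\end{thm}

For rational exponents, we split the kernel along residue classes, as in~\cite{FH96} (see also~\cite{NP20}). We apply to each piece a Laplace integral of the kind used by Bonami and Lohou\'e~\cite{BL82}, and obtain incomplete Dirichlet integrals. The main point is then to exclude cancellations between these integrals. For irrational exponents, we show that the kernel has too many branches to satisfy a differential equation.

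Neither argument is sensitive to polynomial factors in the coefficients of the series. This is why the dimensions $d_j$ play no role, and it allows us to treat Hua domains at no extra cost. We work in this generality in \S\ref{sec:general} and \S\ref{sec:length}.

\section{General case}\label{sec:general}

We state two theorems on generalized multinomial series in \S\ref{sec:first} and \S\ref{sec:second}, and relate them to Bergman kernels in \S\ref{sec:examples}. The lemmas are collected in \S\ref{sec:lemmas}, and the proofs are completed in \S\ref{sec:proof3} and \S\ref{sec:proof4}.

\subsection{First Statement}\label{sec:first}
Let $a_1,\dots,a_n$ be positive real numbers, of which exactly $m$ are not integers. We write $|\beta|\coloneqq\beta_1+\dots+\beta_n$ and set
\[
c(\beta)\coloneqq\frac{\Gamma(1+|\beta|)}{\Gamma(1+\beta_1)\cdots\Gamma(1+\beta_n)},\qquad
F(x)\coloneqq\sum_{k\in\NN^n}c(a_1k_1,\dots,a_nk_n)\,x^k .
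\]
By Stirling's formula, $F$ converges near the origin. Fix any non-zero polynomial $P\in\CC[k_1,\dots,k_n]$, and put
\[
L\coloneqq P(x_1\partial_{x_1},\dots,x_n\partial_{x_n}),\qquad
G\coloneqq LF=\sum_{k\in\NN^n}P(k)\,c(a_1k_1,\dots,a_nk_n)\,x^k .
\]

\begin{thm}\label{thm:3}
The function $G$ is elementary if and only if either $m\le1$, or $m\le3$ and $2a_j\in\ZZ$ for all $j$.
\end{thm}

We work in a differential closure $\cU$ of the field of meromorphic germs at a point with small positive coordinates~\cite{Kol74}. Its field of constants is $\CC$, and it contains an algebraic closure $\cA$ of $\CC(x)$. If $f$ is elementary, or Liouvillian, or of length at most $r$, this is witnessed by a solution of a finite system of algebraic differential equations and inequations over the differential field generated by $\CC(x)$ and $f$. Such a system is solvable in $\cU$ as soon as it is solvable in some extension of its field of coefficients. Hence these properties are unaffected by adjoining new constants. They are preserved by the substitutions $x_j\mapsto\zeta_jx_j$ with $\zeta_j\ne0$ constant. They also persist when some members of an algebraic coordinate system are regarded as constants.

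\subsection{Second Statement}\label{sec:second}
We keep the same notation.

\begin{thm}\label{thm:4}
If $m\ge2$ and $a_1\notin\QQ$, then $G,\partial_{x_1}G,\partial_{x_1}^2G,\dots$ are algebraically independent over $\CC(x)$.
\end{thm}

A Liouvillian function lies in a differential field of finite transcendence degree over $\CC(x)$. Thus $G$ is not Liouvillian in this case.

\subsection{Examples}\label{sec:examples}
In all the examples, $a_j=1/p_j$ and $x_j=\langle z_j,w_j\rangle$.
\begin{enumerate}
\item The monomials $z^\alpha=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$, with $\alpha_j\in\NN^{d_j}$, form an orthogonal basis for $E_{p,d}$. Put $k_j=|\alpha_j|+d_j$. Polar coordinates and Dirichlet's integral over the simplex give
\[
\int_{E_{p,d}}|z^\alpha|^2=\frac{\pi^{|d|}}{c(a_1k_1,\dots,a_nk_n)}\prod_{j=1}^n\frac{\alpha_j!}{k_j!}.
\]
Summing over $\alpha$, we find
\[
K(z,w)=\pi^{-|d|}\,\partial_{x_1}^{d_1}\cdots\partial_{x_n}^{d_n}F(x)=\pi^{-|d|}x^{-d}\,G(x),
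\]
where $G$ is formed with $P_d(k)\coloneqq\prod_jk_j(k_j-1)\cdots(k_j-d_j+1)$. Replacing one coordinate of each $z_j$ by $x_j$ is a birational change of variables, after which $K$ depends on $x$ alone. So $K$ has any of the properties considered here if and only if $G$ has it. Theorems~\ref{thm:1} and~\ref{thm:2}(b) therefore follow from Theorems~\ref{thm:3} and~\ref{thm:4}.

\item Let $D$ be an irreducible bounded symmetric domain with generic norm $N$ and genus $g$, and let $\mu>0$. The corresponding \emph{Hua domain} consists of the pairs $(\zeta,z)$ with $\zeta\in D$ and $\sum_j\|z_j\|^{2p_j}<N(\zeta,\zeta)^\mu$. For $\tau\ge0$, the Bergman kernel of $D$ with weight $N(\zeta,\zeta)^\tau$ is $\chi(\tau)N^{-g-\tau}$, for a non-zero polynomial $\chi$~\cite{FK90}. Integrating $|z^\alpha|^2$ over a fiber produces this weight, with $\tau=\mu\,a\cdot k$. Hence the kernel of the Hua domain is
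\[
\pi^{-|d|}N^{-g}x^{-d}\,G\bigl(x_1N^{-\mu a_1},\dots,x_nN^{-\mu a_n}\bigr),\qquad P(k)=\chi(\mu\,a\cdot k)\,P_d(k).
\]
Since $N$ is constant along the fibers, Theorems~\ref{thm:1} and~\ref{thm:2}(b) hold for all Hua domains.

\item Take $p=(2,2,2,1)$, and put $h=1-x_1^2-x_2^2-x_3^2-x_4$ and $h_j=h+x_j^2$. Formula~\eqref{eq:psi} and Lemma~\ref{lem:half} below give
\[
F=\frac1h+\sum_{j=1}^3\frac{x_j}{h\sqrt{h_j}}\left(1+\frac2\pi\Bigl(\arctan\frac{x_i}{\sqrt{h_j}}+\arctan\frac{x_l}{\sqrt{h_j}}+\arctan\frac{x_ix_l}{\sqrt{h_j(1-x_4)}}\Bigr)\right),
\]
where $\{i,j,l\}=\{1,2,3\}$. For instance, the coefficient of $x_1x_2x_3$ is $6/\pi=\Gamma(5/2)/\Gamma(3/2)^3$.
\end{enumerate}

\subsection{Lemmas and Proofs}\label{sec:lemmas}
We write $y_j\coloneqq x_j^{1/a_j}$. The first lemma recovers the classical case $m\le1$.

\begin{lem}\label{lem:one}
Assume that $a_2,\dots,a_n\in\ZZ$. For roots of unity $\omega_2,\dots,\omega_n$ with $\omega_j^{a_j}=1$, put $h_\omega\coloneqq1-\sum_{j\ge2}\omega_jy_j$. Then
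\[
[x_1^k]\,F=\avg_\omega\,h_\omega^{-1-a_1k},\qquad F=\avg_\omega\,\frac1{h_\omega-x_1h_\omega^{1-a_1}} .
\]
\end{lem}
\begin{proof}
By the multinomial theorem, $(1-y_2-\dots-y_n)^{-1-b}=\sum_{e\in\NN^{n-1}}c(b,e)\,y^e$. Averaging over $\omega$ keeps the terms in which $a_j$ divides $e_j$ for all $j\ge2$. Take $b=a_1k$ and sum over $k$.
\end{proof}

For rational $\sigma>0$ and a tuple $s=(s_1,\dots,s_\ell)$ of rational numbers in $(0,1)$, the \emph{incomplete Dirichlet integral} is
\[
I_{\sigma,s}(u)\coloneqq\frac{\Gamma(\sigma+|s|)}{\Gamma(\sigma)\prod_i\Gamma(s_i)}\int_0^{u_1}\!\!\cdots\int_0^{u_\ell}\frac{\prod_iv_i^{s_i-1}\,dv}{(1+v_1+\dots+v_\ell)^{\sigma+|s|}} .
\]
It equals $1$ when $\ell=0$. For $T\subseteq\{1,\dots,\ell\}$ we set $\sigma_T\coloneqq\sigma+\sum_{i\in T}s_i$, $u_T\coloneqq\sum_{i\in T}u_i$ and $\partial_T\coloneqq\prod_{i\in T}\partial_{u_i}$. We denote by $J_T$ the Dirichlet integral with parameters $\sigma_T$ and $(s_l)_{l\notin T}$, evaluated at $(u_l/(1+u_T))_{l\notin T}$.

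\begin{lem}\label{lem:dirichlet}
Let $\ell\ge1$. There are non-zero constants $\gamma_T$ such that
\begin{align}
\partial_TI_{\sigma,s}&=\gamma_TD_TJ_T,\qquad\text{where }D_T\coloneqq(1+u_T)^{-\sigma_T}\prod_{i\in T}u_i^{s_i-1},\label{eq:derive}\\
I_{\sigma+1,s}&=I_{\sigma,s}+\frac1\sigma\sum_iu_i\partial_{u_i}I_{\sigma,s},\label{eq:contig}\\
I_{1,s}(u)&=\sum_{j=1}^\ell\Bigl(\frac{u_j}{1+u_j}\Bigr)^{s_j}I_{s_j,(s_i)_{i\ne j}}\Bigl(\Bigl(\frac{u_i}{1+u_j}\Bigr)_{i\ne j}\Bigr).\label{eq:parts}
\end{align}
\end{lem}
\begin{proof}
For~\eqref{eq:derive}, differentiate and rescale the remaining integration variables by $1+u_T$. Next, put $g_\alpha(y)\coloneqq\Gamma(\alpha)^{-1}\int_0^yv^{\alpha-1}e^{-v}\,dv$. Then $g_\alpha(tu)=\Gamma(\alpha)^{-1}t^\alpha\int_0^uv^{\alpha-1}e^{-tv}\,dv$, and Fubini's theorem gives
\begin{equation}\label{eq:laplace}
I_{\sigma,s}(u)=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}e^{-t}\prod_ig_{s_i}(tu_i)\,dt .
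\end{equation}
The operator $\sum_iu_i\partial_{u_i}$ acts on the product as $t\partial_t$, so an integration by parts proves~\eqref{eq:contig}. For $\sigma=1$, an integration by parts turns~\eqref{eq:laplace} into
\[
\sum_j\frac{u_j^{s_j}}{\Gamma(s_j)}\int_0^\infty t^{s_j-1}e^{-(1+u_j)t}\prod_{i\ne j}g_{s_i}(tu_i)\,dt .
\]
Rescaling $t$ yields~\eqref{eq:parts}.
\end{proof}

Suppose now that all the $a_j=b_j/q_j$ are rational, written in lowest terms. Let $s=(s_1,\dots,s_n)$ with $s_j\in\{0,1/q_j,\dots,(q_j-1)/q_j\}$, and let $S\coloneqq\{j:s_j\ne0\}$. The \emph{section} $G_s$ is the sum of those terms of $G$ for which $a_jk_j\equiv s_j\pmod 1$ for all $j$. The function $G$ is the sum of its sections. Conversely, each section is a linear combination of the functions $G(\zeta_1x_1,\dots,\zeta_nx_n)$ with $\zeta_j^{q_j}=1$.

Let $\omega$ run through the $n$-tuples with $\omega_j^{b_j}=1$ for all $j$. For $j\in S$ we define
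\[
h_{j,\omega}\coloneqq1-\sum_{i\ne j}\omega_iy_i,\qquad
\rho_{j,\omega}\coloneqq\frac{(y_j/h_{j,\omega})^{s_j}}{1-\omega\cdot y},\qquad
I_{j,\omega}\coloneqq I_{s_j,(s_i)_{i\in S\setminus j}}\Bigl(\Bigl(\frac{\omega_iy_i}{h_{j,\omega}}\Bigr)_{i\in S\setminus j}\Bigr).
\]
For small $y$, the choice of the powers $\omega_i^{s_i}$ changes $I_{j,\omega}$ only by a non-zero constant factor. The arguments of $I_{j,\omega}$ are algebraically independent, so they are part of an algebraic coordinate system.

\begin{lem}\label{lem:section}
The section $G_0$ is algebraic. For $s\ne0$ there are non-zero constants $\gamma_{j,\omega}$ such that
\begin{equation}\label{eq:section}
G_s=\sum_\omega\sum_{j\in S}\gamma_{j,\omega}\,L\bigl(\rho_{j,\omega}I_{j,\omega}\bigr).
\end{equation}
Moreover, the algebraic functions $L\rho_{j,\omega}$ are linearly independent over $\CC$.
\end{lem}

The last assertion is what rules out cancellations.

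\begin{proof}
Let $\Psi(y)\coloneqq\sum_{e\in\NN^n}c(s+e)\,y^e$. For $0\le\alpha<1$, with $g_0\coloneqq1$, we have
\[
\sum_{k\ge0}\frac{t^{\alpha+k}}{\Gamma(1+\alpha+k)}=e^tg_\alpha(t).
\]
Indeed, for $\alpha>0$ both sides vanish at $0$ and satisfy $f'-f=t^{\alpha-1}/\Gamma(\alpha)$. Write the numerator of $c(s+e)$ as Euler's integral. For small positive $y$, this and~\eqref{eq:laplace} give
\[
y^s\Psi(y)=\int_0^\infty e^{-(1-|y|)t}\prod_{i\in S}g_{s_i}(ty_i)\,dt
=\frac1{1-|y|}\,I_{1,(s_i)_{i\in S}}\Bigl(\Bigl(\frac{y_i}{1-|y|}\Bigr)_{i\in S}\Bigr).
\]
For $s=0$ this equals $1/(1-|y|)$. For $s\ne0$, writing $\mathbf 1=(1,\dots,1)$, identity~\eqref{eq:parts} gives
\begin{equation}\label{eq:psi}
y^s\Psi(y)=\sum_{j\in S}\rho_{j,\mathbf 1}\,I_{j,\mathbf 1}.
\end{equation}
The condition $s_j+e_j\in a_j\NN$ singles out one residue class $e_j\equiv e_j^0\pmod{b_j}$. Therefore
\[
G_s=L\Bigl(\avg_\omega\ \omega^{-e^0}y^s\,\Psi(\omega_1y_1,\dots,\omega_ny_n)\Bigr).
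\]
This shows that $G_0$ is algebraic. Rotating the variables in~\eqref{eq:psi}, we obtain~\eqref{eq:section}.

Let $P_{\rm top}$ be the homogeneous part of highest degree of $P$. We have $L\rho_{j,\omega}=(y_j/h_{j,\omega})^{s_j}Q_{j,\omega}$, where $Q_{j,\omega}\in\CC(y)$ has no poles outside $h_{j,\omega}=0$ and $\omega\cdot y=1$. Its leading polar term along the second hyperplane is
\[
(\deg P)!\;\frac{P_{\rm top}(\omega_1y_1/a_1,\dots,\omega_ny_n/a_n)}{(1-\omega\cdot y)^{1+\deg P}} .
\]
A non-zero homogeneous polynomial cannot vanish on a hyperplane that misses the origin, so this pole is really present.

Now consider a linear relation between the $L\rho_{j,\omega}$. A small loop around $y_j=0$ multiplies the terms with index $j$ by $e^{2\pi is_j}\ne1$ and fixes the others. Hence the relation splits according to $j$. For fixed $j$, the term with index $\omega$ is the only one with a pole at a general point of $\omega\cdot y=1$. So all the coefficients vanish.
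\end{proof}

The next lemma is a form of the Kolchin--Ostrowski theorem~\cite{Kol68}. For Picard--Vessiot theory with several derivations, see~\cite[Appendix~D]{vdPS03}.

\begin{lem}\label{lem:ostrowski}
Let $\mathcal E\supseteq\CC$ be a differential subfield of $\cU$. Let $f_1,\dots,f_M\in\cU$ have their first partial derivatives in $\mathcal E$, and let $r_1,\dots,r_M\in\mathcal E$ be linearly independent over $\CC$. If $\sum_ir_if_i\in\mathcal E$, then all the $f_i$ lie in $\mathcal E$.
\end{lem}
\begin{proof}
The extension $\mathcal E(f_1,\dots,f_M)/\mathcal E$ is Picard--Vessiot, and each of its automorphisms sends $f_i$ to $f_i+\gamma_i$ with $\gamma_i\in\CC$. The hypothesis gives $\sum_ir_i\gamma_i=0$. Thus the Galois group is trivial.
\end{proof}

It remains to exhibit Dirichlet integrals that are not elementary.

\begin{lem}\label{lem:beta}
Let $\alpha\in(0,1)$ and $\sigma>0$ be rational, and let $B(u)\coloneqq\int_0^uv^{\alpha-1}(1+v)^{-\alpha-\sigma}\,dv$. If $B$ is elementary, then $\sigma\in\ZZ$ or $\alpha+\sigma\in\ZZ$. If $B$ is algebraic, then $\sigma\in\ZZ$.
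\end{lem}
\begin{proof}
Chebyshev's theorem~\cite{Ritt48} states that, for $\lambda,\mu\in\QQ$, the function $v^\lambda(1+v)^\mu$ has an elementary primitive only if one of $\lambda$, $\mu$, $\lambda+\mu$ is an integer. This gives the first claim. If $\alpha+\sigma=M\in\ZZ$, then the residue of the integrand at $v=-1$ is a non-zero multiple of $\binom{\alpha-1}{M-1}\ne0$, so $B$ is not algebraic.
\end{proof}

\begin{lem}\label{lem:half}
Let $H_\ell$ be the Dirichlet integral with $\sigma=s_1=\dots=s_\ell=1/2$. Then
\[
H_1=\frac2\pi\arctan\sqrt{u_1},\qquad H_2=\frac2\pi\arctan\sqrt{\frac{u_1u_2}{1+u_1+u_2}} .
\]
The partial derivatives of $H_3$ are elementary, but $H_3$ itself is not.
\end{lem}
\begin{proof}
The substitution $v_i\mapsto v_i^2$ turns $H_\ell$ into a constant multiple of the integral of $(1+\sum_iv_i^2)^{-(\ell+1)/2}$ over the box with sides $\sqrt{u_i}$. The formulas for $H_1$ and $H_2$ are then checked by differentiation.

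For $\ell=3$, call the sides $\xi,\eta,t$ and the integral $V$, and let a prime denote $\partial/\partial t$. The planar vector field $(v_1,v_2)/(1+t^2+v_1^2+v_2^2)$ has divergence $2(1+t^2)(1+t^2+v_1^2+v_2^2)^{-2}$. Put $R_1=\sqrt{1+\xi^2+t^2}$ and $R_2=\sqrt{1+\eta^2+t^2}$. The divergence theorem gives
\[
V'=f_1\varphi_1+f_2\varphi_2,
\]
where
\[
f_1=\frac{\xi}{2(1+t^2)R_1},\quad f_2=\frac{\eta}{2(1+t^2)R_2},\quad
\varphi_1=\arctan\frac\eta{R_1},\quad\varphi_2=\arctan\frac\xi{R_2}.
\]
By symmetry, all the partial derivatives of $V$ are elementary.

From now on we use only the derivation in $t$. Let $C$ be its field of constants in $\cU$, and let $\KK$ be the algebraic closure of $C(t)$. We have
\[
\varphi_1'=\frac{-\eta t}{R_1(1+\xi^2+\eta^2+t^2)},\qquad\varphi_2'=\frac{-\xi t}{R_2(1+\xi^2+\eta^2+t^2)} .
\]
Above a root of $1+\xi^2+\eta^2+t^2$ lie four places of $C(t,R_1,R_2)$, given by $R_1=\pm i\eta$ and $R_2=\pm i\xi$. The residues of $(d\varphi_1,d\varphi_2)$ at these places are the four pairs $(\pm i/2,\pm i/2)$. Hence no non-trivial $C$-linear combination of $\varphi_1,\varphi_2$ lies in $\KK$. By Ostrowski's theorem~\cite{Kol68}, primitives with this property are algebraically independent over $\KK$. The derivations $\partial/\partial\varphi_1$ and $\partial/\partial\varphi_2$ of $\KK(\varphi_1,\varphi_2)$ are thus well defined, and they commute with $\partial/\partial t$.

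Suppose that $V$ is elementary. By Liouville's theorem~\cite{Ros72},
\[
f_1\varphi_1+f_2\varphi_2=v_0'+\sum_{i\ge1}\gamma_i\frac{v_i'}{v_i}
\]
for some $v_i\in\KK(\varphi_1,\varphi_2)$ and $\gamma_i\in C$. Applying $\partial\coloneqq\partial/\partial\varphi_1$, we get $f_1=W'$ with $W=\partial v_0+\sum_i\gamma_i\,\partial v_i/v_i$. Since $W'\in\KK$, both $\partial W/\partial\varphi_1$ and $\partial W/\partial\varphi_2$ lie in $C$. Therefore $W\in\KK+C\varphi_1+C\varphi_2$. It follows that $dW$ has no residue above $t=i$, where $d\varphi_1$ and $d\varphi_2$ are regular. But $f_1\,dt$ has a simple pole there, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:proof3}
The elementary elements of $\cU$ form a differential field $\mathcal E$. If $m\le1$, then $G\in\mathcal E$ by Lemma~\ref{lem:one}. If $m\le3$ and all the $2a_j$ are integers, then only $H_0=1$, $H_1$ and $H_2$ occur in~\eqref{eq:section}, so again $G\in\mathcal E$.

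Conversely, suppose that $G\in\mathcal E$ and that neither condition holds. Then $m\ge2$. By Theorem~\ref{thm:4}, which is proved independently below, all the $a_j$ are rational. After renumbering, we are in one of two cases.
\begin{itemize}
\item We have $q_1\ge3$ and $q_2\ge2$. Take $s_2=1/q_2$, choose $s_1\in\{1/q_1,2/q_1\}$ with $s_1+s_2\notin\ZZ$, and let the other $s_j$ be $0$.
\item We have $q_1=\dots=q_4=2$. Take $s_1=\dots=s_4=1/2$, and let the other $s_j$ be $0$.
\end{itemize}
By Lemma~\ref{lem:beta} in the first case and Lemma~\ref{lem:half} in the second, the functions $I_{j,\omega}$ do not lie in $\mathcal E$, although their derivatives do. The section $G_s$ lies in $\mathcal E$. Leibniz's rule, applied to~\eqref{eq:section}, then shows that
\[
\sum_{j,\omega}\gamma_{j,\omega}\,(L\rho_{j,\omega})\,I_{j,\omega}\in\mathcal E .
\]
By Lemmas~\ref{lem:section} and~\ref{lem:ostrowski}, all the $I_{j,\omega}$ lie in $\mathcal E$. This is a contradiction.\hfill$\square$

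\subsection{Proof of Theorem~\ref{thm:4}}\label{sec:proof4}
Write $a=a_1$, and assume without loss of generality that $a_2\notin\ZZ$. Suppose that $G$ is differentially algebraic in $x_1$ over $\CC(x)$.

\smallskip
\emph{Reduction to one variable.} Take a polynomial differential equation for $G$, divide it by the largest possible power of $x_n$, and set $x_n=0$. This shows that $G|_{x_n=0}$ is differentially algebraic in $x_1$, and hence so is $(G-G|_{x_n=0})/x_n$. By iteration, so is every Taylor coefficient of $G$ with respect to $x_2,\dots,x_n$.

Choose $k'\in\NN^{n-1}$ such that $P(\cdot,k')$ and $P(\cdot,k'+(1,0,\dots,0))$ are both non-zero. For at least one of these two indices, $\sigma\coloneqq a_2k_2+\dots+a_nk_n$ is not an integer. The corresponding coefficient of $G$ is the image of
\[
f(x)\coloneqq\sum_{k\ge0}c(ak,\sigma)\,x^k\qquad(|x|<1)
\]
under a non-zero linear differential operator. So there is a non-zero polynomial $Q$ such that
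\begin{equation}\label{eq:ade}
Q(x,f,f',\dots,f^{(r)})=0 .
\end{equation}

\emph{The singularity at $1$.} For $\nu\in\ZZ$ and $0<x<1$, put
\[
\psi_\nu(x)\coloneqq\bigl(1-e^{2\pi i\nu/a}x^{1/a}\bigr)^{-\sigma-1}.
\]
We claim that $f-\psi_0/a$ extends holomorphically to $x=1$. Fix $0<\delta<\min(\pi/2,\pi/a)$. For $0<\kappa<1$, let $\mathcal C_\kappa$ be the boundary of $\{|t|\ge\kappa,\ |\arg t|\le\delta\}$, running from $\infty e^{-i\delta}$ to $\infty e^{i\delta}$. Cauchy's beta integral~\cite[\S5.12]{DLMF}, with its vertical contour deformed to $\mathcal C_\kappa$, states that
\[
c(b,\sigma)=\frac1{2\pi i}\int_{\mathcal C_\kappa}t^{-b-1}(1-t)^{-\sigma-1}\,dt\qquad(b\ge0).
\]
Hence, for $|x|<\kappa^a$, the function $f(x)$ equals
\[
f_\kappa(x)\coloneqq\frac1{2\pi i}\int_{\mathcal C_\kappa}\frac{dt}{t(1-t)^{\sigma+1}(1-xt^{-a})} .
\]
If $\kappa^a<x<\tilde\kappa^a<1$, the only pole between $\mathcal C_\kappa$ and $\mathcal C_{\tilde\kappa}$ is $t=x^{1/a}$, and its residue is $\psi_0(x)/a$. Thus $f=f_\kappa+\psi_0/a$ on $(\kappa^a,1)$. The integral $f_\kappa$ is holomorphic for $|x|>\kappa^a$ and $|\arg x|<a\delta$, which proves the claim.

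\smallskip
\emph{The branches of $f$.} Let $\gamma\coloneqq(e^{-2\pi i\sigma}-1)/a$, which is non-zero. For a finite set $A\subset\ZZ$, put
\[
f^A\coloneqq f+\gamma\sum_{\nu\in A}\psi_\nu .
\]
A small loop around $0$ transforms $f^A$ into $f^{A+1}$ or $f^{A-1}$, according to its orientation. Since $a$ is irrational, $\psi_\nu$ is holomorphic at $1$ for $\nu\ne0$. So, if $0\notin A$, a sufficiently small positive loop around $1$ transforms $f^A$ into $f^{A\cup\{0\}}$. By induction on $\#A$, every $f^A$ is an analytic continuation of $f$, and therefore satisfies~\eqref{eq:ade}.

\smallskip
\emph{Conclusion.} As functions of $x^{1/a}$, the $\psi_\nu$ have pairwise distinct finite singular points, so they are linearly independent. Avoiding a countable set, choose $x_0\in(0,1)$ such that $Q(x_0,\cdot)\ne0$ and no Wronskian of $r+1$ distinct $\psi_\nu$ vanishes at $x_0$. Let $v$ and $v_\nu$ be the $r$-jets of $f$ and $\gamma\psi_\nu$ at $x_0$. Any $r+1$ of the $v_\nu$ form a basis of $\CC^{r+1}$.

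The polynomial $Q(x_0,\cdot)$ has some degree $e\ge1$, and it vanishes at $v+\sum_{\nu\in A}v_\nu$ for all $A$. Take its $e$-fold finite difference in the directions $v_{\nu_1},\dots,v_{\nu_e}$, with distinct indices. We find that the symmetric $e$-linear form attached to its leading homogeneous part vanishes at $(v_{\nu_1},\dots,v_{\nu_e})$. Let $\nu_1,\dots,\nu_e$ run through $e$ disjoint sets of $r+1$ integers each. Then every argument runs through a basis, so the form is zero. This contradicts the definition of $e$.\hfill$\square$

\section{Algebraicity and length}\label{sec:length}

\subsection{Algebraic cases}
The same lemmas identify the algebraic kernels among the elementary ones.

\begin{coro}
The function $G$ is rational if and only if $m=0$. It is algebraic if and only if $m\le1$ and all the $a_j$ are rational. The same holds for the Bergman kernel of $E_{p,d}$.
\end{coro}
\begin{proof}
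Both conditions are sufficient by Lemma~\ref{lem:one}. Suppose that $G$ is algebraic and $m\ge2$. By Theorem~\ref{thm:4}, the $a_j$ are rational. Choose a section with $\#S=2$, and argue as in \S\ref{sec:proof3} with $\mathcal E=\cA$. This shows that the $I_{j,\omega}$ are algebraic, contrary to Lemma~\ref{lem:beta}.

Now let $m=1$, say $a_1\notin\ZZ$. Choose $k$ such that $a_1k\notin\ZZ$ and $P(k,\cdot)\ne0$. By Lemma~\ref{lem:one},
\[
[x_1^k]\,G=\avg_\omega\,h_\omega^{-a_1k}Q_\omega ,
\]
where $Q_\omega\in\CC(y_2,\dots,y_n)$ is non-zero by the computation of polar terms in Lemma~\ref{lem:section}. The hyperplanes $h_\omega=0$ are distinct, so the monodromy of this coefficient around each of them has the eigenvalue $e^{-2\pi ia_1k}\ne1$. Hence the coefficient is not rational, and it is not algebraic if $a_1\notin\QQ$. To conclude, recall that the coefficients in $x_1$ of a rational (resp.\ algebraic) power series are rational (resp.\ algebraic).
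\end{proof}

\subsection{Length}
By the first example of \S\ref{sec:examples}, Theorem~\ref{thm:2}(a) is a special case of the following result.

\begin{thm}\label{thm:5}
Assume that $m\ge2$ and that all the $a_j$ are rational. Then $G$ has length exactly $\lfloor m/2\rfloor$ if $2a_j\in\ZZ$ for all $j$, and exactly $m-1$ otherwise.
\end{thm}

Let $\mathcal P$ be the compositum of the Picard--Vessiot extensions of $\cA$ inside $\cU$. It contains all functions of finite length. Let $\mathcal G$ be its group of differential automorphisms over $\cA$; the fixed field of $\mathcal G$ is $\cA$. A \emph{variation of order} $r\ge0$ is an operator
\[
\Delta=(\tau_1-1)\cdots(\tau_r-1),\qquad\tau_1,\dots,\tau_r\in\mathcal G .
\]
It is $\cA$-linear and commutes with the derivations. For $f\ne0$ of finite length, let $\dep f$ be the largest order of a variation that does not kill $f$.

If a variation kills the derivatives of $f$, then it sends $f$ to a constant. By induction, the depth is therefore at most the length. Note also that a variation of order at least $\dep f$ sends $f$ to a $\mathcal G$-invariant element, that is, into $\cA$.

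\begin{lem}\label{lem:constant}
Let $I=I_{\sigma,s}(u)$, where $\sigma\notin\ZZ$ and $u_1,\dots,u_\ell$ are part of an algebraic coordinate system. If $\Delta$ is a variation and $\Delta I\in\cA$, then $\Delta I$ is constant.
\end{lem}
\begin{proof}
Suppose that $f\coloneqq\Delta I$ is algebraic and not constant. Like $I$, it depends only on $u$. Take a maximal set $T$ with $\partial_Tf\ne0$; it is not empty. By~\eqref{eq:derive}, the non-zero function $\Delta J_T=\partial_Tf/(\gamma_TD_T)$ is killed by $\partial_{u_l}$ for all $l\notin T$. For $i\in T$, the operator $(1+u_T)\partial_{u_i}+\sum_{l\notin T}u_l\partial_{u_l}$ kills $J_T$, and hence also $\Delta J_T$. So $\Delta J_T$ is a non-zero constant, and $D_T$ is a constant multiple of $\partial_Tf$.

Fix $i\in T$. Then $D_T$ has an algebraic primitive with respect to $u_i$. By Lemma~\ref{lem:beta}, $M\coloneqq\sigma_{T\setminus i}$ is an integer. Since $\sigma\notin\ZZ$, the set $T$ contains another index $l$. Give general values to the variables other than $u_i$ and $u_l$, and rescale these two. We obtain an algebraic function $\Phi(u,v)$ with
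\[
\partial_u\partial_v\Phi=u^{\alpha-1}v^{\beta-1}(1+u+v)^{-M-\alpha},\qquad\alpha=s_i,\quad\beta=s_l .
\]
Integration in $u$ gives $\partial_v\Phi=\Theta(u,v)+\psi(v)$ for some function $\psi$, where
\[
\Theta(u,v)\coloneqq\frac{v^{\beta-1}}{(1+v)^M}\,B\Bigl(\frac u{1+v}\Bigr),\qquad B(w)\coloneqq\int_0^wt^{\alpha-1}(1+t)^{-M-\alpha}\,dt .
\]
A loop around $u=0$ fixes $\psi$ and multiplies $\Theta$ by $e^{2\pi i\alpha}\ne1$. Subtracting two branches of $\Phi$, we see that $\Theta$ has an algebraic primitive with respect to $v$.

On the other hand, the continuation of $B$ along the positive axis is holomorphic at infinity, with $B(w)=B(\infty)+O(w^{-M})$ and $B(\infty)>0$. So the residue of $\Theta\,dv$ at $v=-1$ is a non-zero multiple of $\binom{\beta-1}{M-1}\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
\emph{Upper bounds.} By~\eqref{eq:derive} and induction, a Dirichlet integral in $\ell$ variables has length at most $\ell$.

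Suppose that all the $s_i$ equal $1/2$. We claim that the length is at most $\lceil\ell/2\rceil$ if $\sigma\in\frac12+\ZZ$, and at most $\lfloor\ell/2\rfloor$ if $\sigma\in\ZZ$. We argue by induction on $\ell$. In the first case, \eqref{eq:derive} gives the bound $1+\lfloor(\ell-1)/2\rfloor=\lceil\ell/2\rceil$. In the second case, \eqref{eq:contig} reduces us to $\sigma=1$, and then~\eqref{eq:parts} gives the bound $\lceil(\ell-1)/2\rceil=\lfloor\ell/2\rfloor$.

The integrals in~\eqref{eq:section} have at most $m-1$ variables. Since $\lceil(m-1)/2\rceil=\lfloor m/2\rfloor$, both upper bounds follow.

\smallskip
\emph{Lower bounds.} Let $I=I_{\sigma,s}(u)$ with $\ell\ge1$. By~\eqref{eq:derive}, we have $\dep I\ge\dep J_{\{1\}}$. If $\sigma\notin\ZZ$, the inequality is strict: by Lemma~\ref{lem:constant}, every variation of order $\dep I$ sends $I$ to a constant, and hence kills $J_{\{1\}}$. By induction, $\dep I$ is at least the number of non-integers among
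\begin{equation}\label{eq:partial}
\sigma,\quad\sigma+s_1,\quad\dots,\quad\sigma+s_1+\dots+s_{\ell-1}.
\end{equation}

Next, take a section $G_s$ with $s\ne0$. Let $r$ be the largest depth of the $I_{j,\omega}$, and let $\Delta$ be a variation of order $r$ that does not kill all of them. All the $\Delta I_{j,\omega}$ are algebraic. Since $s_j\notin\ZZ$ for $j\in S$, they are constant by Lemma~\ref{lem:constant}. Lemma~\ref{lem:section} now gives
\[
\Delta G_s=\sum_{j,\omega}\gamma_{j,\omega}\,(\Delta I_{j,\omega})\,L\rho_{j,\omega}\ne0 .
\]
Thus $G_s$, and therefore $G$, has length at least $r$. In view of~\eqref{eq:partial}, it remains to choose $s$ with $\#S=m$, and an ordering of $S$, such that enough of the first $m-1$ partial sums of the $s_j$ are non-integers.

If all $q_j\le2$, these partial sums are $1/2,\,2/2,\dots,(m-1)/2$, and $\lfloor m/2\rfloor$ of them are non-integers. Otherwise, start with an index for which $q_j=q\ge3$, and take $s_j=1/q$. Continue with all the indices for which $q_j=2$. The partial sums so far lie in $1/q+\frac12\ZZ$, so they are not integers. For each remaining index with $q_j\ge3$, at least one of the choices $s_j\in\{1/q_j,2/q_j\}$ keeps the partial sum outside $\ZZ$. Hence all $m-1$ partial sums are non-integers.
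\end{proof}

\begin{thebibliography}{YWZZG01}

\bibitem[Beb15]{Beb15} T.~Beberok, \emph{Explicit formulas of the Bergman kernel for some Reinhardt domains}, arXiv:1507.05879.

\bibitem[Ber36]{Ber36} S.~Bergman, \emph{Zur Theorie von pseudokonformen Abbildungen}, Mat. Sb. 1(43) (1936), 79--96.

\bibitem[BFS99]{BFS99} H.~P. Boas, S.~Fu and E.~J. Straube, \emph{The Bergman kernel function: explicit formulas and zeroes}, Proc. Amer. Math. Soc. 127 (1999), 805--811.

\bibitem[BL82]{BL82} A.~Bonami and N.~Lohou\'e, \emph{Projecteurs de Bergman et Szeg\H{o} pour une classe de domaines faiblement pseudo-convexes et estimations $L^p$}, Compositio Math. 46 (1982), 159--226.

\bibitem[DA78]{DA78} J.~P. D'Angelo, \emph{A note on the Bergman kernel}, Duke Math. J. 45 (1978), 259--265.

\bibitem[DA94]{DA94} J.~P. D'Angelo, \emph{An explicit computation of the Bergman kernel function}, J. Geom. Anal. 4 (1994), 23--34.

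\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{dlmf.nist.gov}.

\bibitem[EXX20]{EXX20} P.~Ebenfelt, M.~Xiao and H.~Xu, \emph{Algebraicity of the Bergman kernel}, arXiv:2007.00234.

\bibitem[EXX21]{EXX21} P.~Ebenfelt, M.~Xiao and H.~Xu, \emph{Algebraic Bergman kernels and finite type domains in $\CC^2$}, arXiv:2111.07175.

\bibitem[FH96]{FH96} G.~Francsics and N.~Hanges, \emph{The Bergman kernel of complex ovals and multivariable hypergeometric functions}, J. Funct. Anal. 142 (1996), 494--510.

\bibitem[FK90]{FK90} J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.

\bibitem[Huo15]{Huo15} Z.~Huo, \emph{The Bergman kernel on some Hartogs domains}, arXiv:1507.01868.

\bibitem[Kol68]{Kol68} E.~R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. 90 (1968), 1151--1164.

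\bibitem[Kol74]{Kol74} E.~R. Kolchin, \emph{Constrained extensions of differential fields}, Adv. Math. 12 (1974), 141--170.

\bibitem[NP20]{NP20} A.~Nagel and M.~Pramanik, \emph{Bergman spaces under maps of monomial type}, arXiv:2002.02915.

\bibitem[Par08]{Par08} J.-D. Park, \emph{New formulas of the Bergman kernels for complex ellipsoids in $\CC^2$}, Proc. Amer. Math. Soc. 136 (2008), 4211--4221.

\bibitem[Par13]{Par13} J.-D. Park, \emph{Explicit formulas of the Bergman kernel for 3-dimensional complex ellipsoids}, J. Math. Anal. Appl. 400 (2013), 664--674.

\bibitem[Rit48]{Ritt48} J.~F. Ritt, \emph{Integration in Finite Terms}, Columbia University Press, 1948.

\bibitem[Ros72]{Ros72} M.~Rosenlicht, \emph{Integration in finite terms}, Amer. Math. Monthly 79 (1972), 963--972.

\bibitem[vdPS03]{vdPS03} M.~van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

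\bibitem[YWZZG01]{YWZZG01} W.~Yin, A.~Wang, Z.~Zhao, X.~Zhao and B.~Guan, \emph{The Bergman kernel functions on Hua domains}, Sci. China Ser. A 44 (2001), 727--741.

\end{thebibliography}

\end{document}
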